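\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\title{Finite groups whose actions on $K$-theory lift to Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\IZ}{\mathbb Z}\newcommand{\IF}{\mathbb F}\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}\newcommand{\IQ}{\mathbb Q}\newcommand{\IT}{\mathbb T}
\newcommand{\CA}{\mathcal A}\newcommand{\CK}{\mathcal K}\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}\newcommand{\CY}{\mathcal Y}\newcommand{\Fp}{\mathfrak p}
\newcommand{\eins}{\mathbf 1}\newcommand{\hH}{\hat H}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cstar}{$\mathrm C^*$}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
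\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\begin{abstract}
We determine the finite groups for which every action on the $K$-theory of a UCT Kirchberg algebra is induced by an action on the algebra. They are the groups in which each Sylow $p$-subgroup is either cyclic, or is isomorphic to $C_p\times C_p$ and is acted on by its normalizer with determinant one. The answer is the same for stable and for unital algebras, and no finite generation is assumed. This completes a theorem of Katsura, who treated cyclic Sylow subgroups. The new groups include $C_p\times C_p$, $A_4$ and $A_5$, for which Steenrod's analogous problem about Moore spaces has a negative answer.
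\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\noindent
By the Kirchberg--Phillips theorem \cite{Ph}, a Kirchberg algebra satisfying the UCT is determined by its $K$-theory, and every automorphism of the invariant comes from an automorphism of the algebra. Gabe and Szab\'o \cite{GS} have classified the outer actions of a finite group on such algebras by equivariant $KK$-theory. Neither result says which actions on the ordinary $K$-groups occur. Lifts of the individual group elements need not satisfy the relations of the group, and the \emph{lifting problem} asks whether they can be chosen so that they do.

For actions with the Rokhlin property, the situation is well understood. The inclusion of the fixed point algebra is then sequentially split and identifies its $K$-theory with the invariant part of $K_*(A)$; see Barlak--Szab\'o \cite[Section 4.1]{BS1}, extending work of Izumi. The modules realized by Rokhlin actions on Kirchberg algebras were determined in \cite{Iz}, and \cite{BS2} solves the lifting problem for classifiable algebras that absorb $M_{|G|^\infty}$. All modules that appear in these results have vanishing Tate cohomology.

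For arbitrary modules, positive results were obtained by Benson--Kumjian--Phillips \cite{BKP} and Spielberg \cite{Sp} for groups of prime order. Katsura \cite{Ka1} posed the problem of finding the groups for which lifting is always possible, and showed that finite groups with cyclic Sylow subgroups are among them. His method rests on presentations by permutation modules, and he proved that it reaches no other finite group \cite{Ka2}. His theorem is recorded as the state of the art in the discussion of \cite[Question 9.12]{CGSTW}. Topology suggests that it might be optimal. Carlsson \cite{Ca} showed that Steenrod's problem of realizing modules by equivariant Moore spaces fails for $C_p\times C_p$, and Treumann \cite{Tr} adapted this argument to find a finite group with a module that has no even realization over $p$-adic $K$-theory.

This paper solves Katsura's problem for finite groups. The boundary turns out to lie strictly beyond the cyclic case.

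\begin{theoreme}
For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item For every UCT Kirchberg algebra $A$, every action of $G$ on $K_*(A)$, fixing $[1_A]$ if $A$ is unital, is induced by an action of $G$ on $A$.
\item For every prime $p$, a Sylow $p$-subgroup $P$ of $G$ is either cyclic, or $P\cong C_p\times C_p$ and $N_G(P)$ acts on $P$ through $\mathrm{SL}_2(\IF_p)$.
\end{enumerate}
\end{theoreme}

The determinant condition is vacuous for $p=2$. For odd $p$, it shows that the answer is not determined by the Sylow subgroups alone. Of the two non-abelian groups of order $18$ containing $C_3\times C_3$, exactly one has the lifting property.

The argument is divided into five sections. In the first, we translate the problem into one about deformations. A module is realized by an action precisely if, in the stable module category, it is the reduction modulo the Bott element of a module over connective $K$-theory.

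The second section develops the tools for $E=C_p\times C_p$. Tate cohomology turns an $E$-module into a pair of sheaves on the projective line over $\IF_p$. The feature that has no counterpart for Moore spaces is that the trivial module has $p$ different realizations, given by the projective representations of $E$ and the resulting actions on matrix algebras. Roughly speaking, maps of odd degree lift between different realizations, and maps of even degree lift between equal ones.

The third section contains the existence theorem. Up to modules induced from cyclic subgroups, we filter an arbitrary module by $p$ layers that correspond to injective sheaves. We realize each layer with a different twist, so that all attaching maps lift (cf.\ Theorem \ref{stable}). Accommodating the class of the unit requires regluing this realization over the projective line (cf.\ Theorem \ref{unital}).

In the fourth section, we construct a non-realizable module for each remaining group. Three different obstructions are used. The last is Carlsson's argument, in the $K$-theoretic form of \cite{Tr} and with twisted coefficients. The fifth section assembles the main theorem and draws some consequences. Throughout, we borrow Rickard's idempotent modules \cite{Ri} and the technique of ghost maps from modular representation theory.

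\section{Preliminaries}

\begin{nota}
Let $G$ be a finite group. A \emph{lattice} is a $\IZ G$-module that is free as an abelian group, of any rank. A \emph{complex} is an object of the derived category of $\IZ G$ with homology in finitely many degrees. Let $ku$ be connective $K$-theory, with $\pi_*ku=\IZ[\beta]$. A \emph{$ku$-object} is a bounded below $ku$-module spectrum $X$ with $G$-action, in the sense of a functor on $BG$, whose \emph{reduction} $\bar X=X/\beta$ is a complex. We write $\eins$ for $ku$ with the trivial action. Both classes are closed under cones, tensor products, internal $\Hom$, restriction and induction, and reduction commutes with these operations.

We divide both classes by the thick subcategory generated by the objects induced from the trivial group. The quotients are stable $\infty$-categories, whose graded morphism groups are given by the Tate construction:
\[
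[X,Y]^n=\pi_{-n}\Hom(X,Y)^{tG};
\]
see \cite[Section I.3]{NS}. In particular, $[\IZ,M]^n=\hH^n(G;M)$ for a complex $M$. Maps and isomorphisms are taken in the quotients, unless we call them \emph{genuine}.
\end{nota}

\begin{rem}[cf.\ {\cite[Chapters III and VI]{Br}}] \label{basic}
We use the following standard facts.
\begin{enumerate}
\item Tate cohomology commutes with products and filtered colimits of uniformly bounded complexes. Uniformly bounded direct sums remain coproducts in the quotient categories.
\item A complex is zero if its Tate cohomology vanishes for all subgroups. A lattice with this property is projective.
\item If $G$ is a $p$-group, the trivial lattices generate all complexes as a thick subcategory. Indeed, a lattice $M$ is a retract of $M/|G|M$, which has a finite filtration by trivial $\IF_pG$-modules. So $\hH^*(G;M)=0$ already implies $M=0$. In particular, over a group of order $p$ every complex is a sum of copies of $\IZ$ and $\Sigma\IZ$.
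\item We have $M\cong\bigoplus_{p\mid |G|}M_{(p)}$. Suppose that $H\subset G$ has index prime to $p$ and that $X,Y$ are $p$-local. Then $X$ is a retract of $\Ind_H^G\Res_H X$. If $H$ is normal, then $[X,Y]^*$ consists of the $G/H$-invariants of the corresponding group over $H$.
\end{enumerate}
\end{rem}

\begin{rem}
For $ku$-objects $X$ and $Y$, there is an exact sequence
\begin{equation} \label{les}
[X,Y]^{n+2}\xrightarrow{\ \beta\ }[X,Y]^n\xrightarrow{\ r\ }[\bar X,\bar Y]^n\xrightarrow{\ \partial\ }[X,Y]^{n+3}\xrightarrow{\ \beta\ }[X,Y]^{n+1}.
\end{equation}
A class \emph{lifts} if it is in the image of $r$. The map $d=r\partial$ is the first differential of the Tate spectral sequence. It vanishes on classes that lift, commutes with restriction and conjugation, and satisfies the Leibniz rule for compositions and tensor products.

If $W$ is bounded below, then $\varprojlim_k(\Sigma^{2k}W)^{tG}=0$, because homotopy fixed points preserve limits and homotopy orbits preserve connectivity. Hence
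\begin{equation} \label{complete}
\varprojlim\big(\cdots\xrightarrow{\beta}[X,Y]^{n+2}\xrightarrow{\beta}[X,Y]^n\big)=0.
\end{equation}
In particular, a graded subgroup $D$ with $\beta D=D$ is zero.
\end{rem}

\begin{defi}
A $ku$-object $W$ is \emph{even} if $[\eins,W]^\odd=0$, and \emph{odd} if $[\eins,W]^\ev=0$. Both properties pass to extensions. A \emph{lift} of a complex $M$ is a $ku$-object $X$ with an isomorphism $\bar X\cong M$. For $u\in\hH^0(G;M)$, the pair $(M,u)$ is \emph{liftable} if $M$ has a lift to which $u$ lifts.
\end{defi}

\begin{lemma} \label{parity}
Let $W$ be a $ku$-object.
\begin{enumerate}
\item If $W$ is even, all even classes of $\bar W$ lift. If $W$ is odd, all odd classes lift.
\item If $r$ vanishes on $[\eins,W]^\odd$, then $W$ is even. If $r$ vanishes on $[\eins,W]^\ev$, for instance if $d$ is injective on $\hH^\ev(G;\bar W)$, then $W$ is odd.
\item A map of $ku$-objects is invertible if its reduction is.
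\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{les}. In (ii), $\beta$ is surjective in the given parity, so \eqref{complete} applies. For (iii), apply (ii) to $\Hom(W,W)$, where $W$ is the cone.
\end{proof}

\begin{lemma} \label{representatives}
\begin{enumerate}
\item Every $ku$-object is isomorphic to one whose reduction is a lattice, and every map between such objects is represented by a genuine map. Likewise, a complex with countable homology is isomorphic to a countable lattice.
\item If an idempotent endomorphism of $\bar X$ lifts, then its image has a lift $X'$, and the projection onto the image lifts to a map $X\to X'$.
\item Let $M$ be a module and $u\in M^G$. If $(M,u)$ is liftable, there is a genuine map $\eins\to X$ whose reduction is genuinely isomorphic to $u:\IZ\to M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Cone off a shifted free $ku[G]$-module that maps onto the lowest homotopy group. After finitely many such steps, the reduction is a shifted lattice. The cone of $ku[G]\to ku$ and its dual are isomorphic to $\eins$ and reduce to lattices in degrees $1$ and $-1$. Tensoring with them removes the shift. The same steps work for complexes and preserve countability. If $\bar X,\bar Y$ are lattices, then $\Hom(X,Y)$ is connective. For connective $W$, the map $\pi_0W^{hG}\to\pi_0W^{tG}$ is onto.

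(ii): Represent the lifted endomorphism as in (i) and take its telescope.

(iii): Choose a lift $X$ such that $\bar X$ is a lattice. The isomorphism $\bar X\cong M$ is represented by a module map. After adding a free $ku[G]$-module to $X$, this map is onto. Its kernel is projective, and becomes free after adding a further free module. The inclusion of the kernel then lifts, and its cone $X'$ has reduction $M$. As $X'$ is connective, the lift of $u$ is represented by a genuine map. Its reduction differs from $u$ by a norm, which we correct by the norm of an element of $\pi_0X'=M$.
\end{proof}

\begin{nota}[cf.\ \cite{Ri}] \label{localization}
Let $\Theta$ be a countable set of classes of positive even degree in $H^*(G;\IZ)$ that lift to $\eins$. Polynomials in Chern classes are examples, since $ku$ is complex oriented. Represent a lift of each $f\in\Theta$ by a genuine map $\eins\to T_f$ with $\bar T_f$ a lattice. Let $\eins[\Theta^{-1}]$ be the infinite tensor product of the $T_f$ along these maps, with each $f$ occurring infinitely often. Put $X[\Theta^{-1}]=X\otimes\eins[\Theta^{-1}]$, and similarly for complexes. This operation inverts $\Theta$ in the Tate cohomology of every subgroup. If $\Theta$ acts invertibly on $Y$, then $[X[\Theta^{-1}],Y]^*=[X,Y]^*$.
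\end{nota}

The next statement connects these notions to \cstar-algebras.

\begin{prop} \label{realization}
Let $M_0,M_1$ be countable $\IZ G$-modules and $u\in M_0^G$.
\begin{enumerate}
\item If some separable $G$-\cstar-algebra $A$ has $K_0(A)\cong M_0$ and $K_1(A)=0$, then $M_0$ has a lift.
\item Suppose that $(M_0,u)$ and $(M_1,0)$ are liftable. Then the stable UCT Kirchberg algebra with invariant $(M_0,M_1)$ and the unital one with invariant $(M_0,u,M_1)$ carry outer actions inducing the given module structures.
\end{enumerate}
\end{prop}
\begin{proof}
The $K$-theory spectrum defines an exact functor $K$ from $KK^G$ to $KU$-modules with $G$-action, and it preserves countable sums; see \cite{BEL}. For (i), take the connective cover of $K(A)$.

(ii): We have $K(C(G))=KU[G]$ and $KK^G_*(C(G),B)=K_*(B)$. Hence $K$ is bijective on morphisms whose source lies in the localizing subcategory $\mathfrak L$ generated by $C(G)$. A $KU[G]$-module with countable homotopy groups has a countable cell structure, so it comes from $\mathfrak L$.

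Take $\eins\to X$ as in \ref{representatives}(iii) for $(M_0,u)$. Then $X[\beta^{-1}]$ has $\pi_0=M_0$ and $\pi_1=0$. Realize the fibre of $KU\to X[\beta^{-1}]$, with its map to $KU$, by a morphism $D\to\IC$ with $D\in\mathfrak L$. The cone $A_0$ has $K$-theory $(M_0,0)$, and $u$ comes from $KK^G(\IC,A_0)$. Construct $A_1$ from $M_1$ in the same way.

The algebra $A_0\oplus SA_1$ lies in the equivariant bootstrap class, so it is $KK^G$-equivalent to an algebra of type I \cite[Section 3.1]{DEM}. By \cite[Theorem 2.1]{Me}, every action on a separable nuclear \cstar-algebra is $KK^G$-equivalent to an outer action on a stable Kirchberg algebra. Let $B$ be the algebra obtained in this way. It satisfies the UCT. The crossed product $B\rtimes G$ is simple and purely infinite \cite{KK}, and $B^G$ is a full corner of it. Hence the class in $K_0(B\rtimes G)$ over $u$ is represented by a non-zero projection $e\in B^G$. By the Kirchberg--Phillips theorem, $B$ and $eBe$ are the required algebras.
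\end{proof}

\section{Elementary abelian groups of rank two}

\noindent
In this section, the group is $E=C_p\times C_p$. From now on, $C$ always denotes a subgroup of order $p$. A complex over any finite group is called \emph{cyclically even} if $\hH^\odd(C;M)=0$ for all such $C$.

\begin{nota}
Recall that $H^\ev(E;\IZ)=\IZ[x,y]/(px,py)$, where $x,y$ are first Chern classes. The odd part is free of rank one over $S=\IF_p[x,y]$, on a class $\zeta$ of degree $3$. Let $\IP=\Proj S$, with generic point $\eta$ and function field $\CK$. The rational points of $\IP$ correspond to the subgroups $C$. They are the zeros of $\delta=x^py-xy^p$, and these zeros are simple. Since $\delta$ restricts to zero on each $C$, it annihilates all transfers from $C$. An automorphism of $E$ multiplies both $\zeta$ and $\delta$ by its determinant.

For a point $\Fp\in\IP$, we write $X_\Fp$ for the localization at all forms of positive degree that do not vanish at $\Fp$, and $S_\Fp$ for the corresponding graded ring. An object is \emph{generic} if $X\cong X_\eta$. For a complex $M$, let $h^iM$ be the quasi-coherent sheaf on $\IP$ associated with $\bigoplus_n\hH^{i+2n}(E;M)$. Thus $h^{i+2}M=(h^iM)(1)$, and the stalk of $h^iM$ at $\Fp$ is $\hH^i(E;M_\Fp)$.
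\end{nota}

\begin{lemma} \label{detect}
If $h^0M=h^1M=0$, then $M=0$.
\end{lemma}
\begin{proof}
Both $x$ and $y$ act locally nilpotently on the Tate cohomology of $M$ and of the cone $M/x$. The iterated cone $\IZ/(x,y)$ is, up to shift, the cochain complex of a torus with a free action. Hence $M/(x,y)=0$. So $y$ is invertible on $M/x$, which forces $M/x=0$. In the same way, $M=0$.
\end{proof}

\begin{nota} \label{twists}
Let $G$ be any finite group and $\tau\in H^3(G;\IZ)=H^2(G;\IT)$. A projective representation with class $\tau$ gives an action on a matrix algebra. Its connective $K$-theory $\eins^\tau$ is a lift of $\IZ$. We have $\eins^\tau\otimes\eins^{\tau'}\cong\eins^{\tau+\tau'}$ and, with the appropriate sign convention, $d(1)=\tau$; see \cite{AS}. For $G=E$ and $c\in\IF_p$, we write $X^c=X\otimes\eins^{c\zeta}$. On even classes, the differential of $X^c$ is $d+c\zeta$.
\end{nota}

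\begin{rem} \label{J}
Let $E$ act on $\IC P^{p-1}$ through an irreducible projective representation of dimension $p$. Each $C$ has $p$ fixed points, which $E$ permutes transitively, and the action is free elsewhere. So the chain complex $J_p$ is isomorphic to $\bigoplus_C\IZ[E/C]$. Its connective covers give maps
\[
0=J_0\to J_1\to\dots\to J_p\quad\text{with}\quad J_l/J_{l-1}=\Sigma^{2(p-l)}\IZ.
\]
In the Serre spectral sequence of the Borel construction, a generator $z$ of $H^2(\IC P^{p-1})$ transgresses to a non-zero multiple of $\zeta$, and $d_3(z^i)=iz^{i-1}d_3(z)$. Thus the connecting map between any two consecutive layers is a non-zero multiple of $\zeta$.
\end{rem}

The next two lemmas exploit that $J_p$ has exactly $p$ layers.

\begin{lemma} \label{ghost}
Let $M\to M'$ be a composition of $p-1$ maps, each of which vanishes on $h^0$. Then, at every stalk, the image of $h^1M\to h^1M'$ consists of sums of transfers from the subgroups $C$. In particular, it is annihilated by $\delta$. The same holds with $h^0$ and $h^1$ exchanged.
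\end{lemma}
\begin{proof}
Localize at a point. An odd class is a map from an odd shift of $J_1$. The obstruction to extending such a map from $J_l$ to $J_{l+1}$ is an even class of the target, so it dies under the next map. After $p-1$ steps, the class extends over $J_p\cong\bigoplus_C\IZ[E/C]$. The last statement follows by shifting.
\end{proof}

\begin{lemma} \label{evenness}
Let $W$ be a $ku$-object such that $\bar W$ is cyclically even and $W^c$ is odd for all $c\ne0$. Then $W$ is even.
\end{lemma}
\begin{proof}
For $c\neq0$, the differential of $\eins^c$ is injective in positive even degrees. By \eqref{les} and \eqref{complete}, we get $[\eins,\eins^c]^n=0$ for all even $n>0$. We can therefore construct lifts $\tilde J_l$ of $J_l$ inductively, with layers $\Sigma^{2(p-l)}\eins^l$. Indeed, the obstruction to lifting the next attaching map lies in an extension of subquotients of such groups.

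Up to even shifts, we obtain a triangle $\tilde J_{p-1}\otimes W\to\tilde J_p\otimes W\to W$. The first term is odd by assumption. The reduction of the second has no odd Tate cohomology, so the second term is even. Hence $W$ is even.
\end{proof}

Recall that the injective quasi-coherent sheaves on $\IP$ are the sums of copies of $\CK$ and of the sheaves $\CK/\CO_\Fp$ for closed points $\Fp$. Quotients of injective sheaves are injective, and multiplication by a non-zero form is surjective on them.

\begin{defi}
A $ku$-object $V$ is \emph{standard} if $\bar V$ is a sum of complexes of the form $\IZ_\eta$ and $\IZ_\eta/\IZ_\Fp$, and all even classes of $\bar V$ lift.
\end{defi}

Sums of the objects $\eins_\eta$ and $\eins_\eta/\eins_\Fp$ are standard, so every injective sheaf has the form $h^0\bar V$. For standard $V$, we have $\hH^i(E;\bar V)=\Gamma(h^i\bar V)$, and $\zeta:h^0\bar V\to h^3\bar V$ is an isomorphism. In particular, $V^c$ is odd for $c\ne0$. The restriction of $\IZ_\Fp$ to $C$ is $\IZ$ if $\Fp$ corresponds to $C$, and zero otherwise. So $\bar V$ restricts to a sum of copies of $\Sigma\IZ$ on each $C$.

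\begin{lemma} \label{standard}
Let $V,V'$ be standard and let $M$ be a complex.
\begin{enumerate}
\item The natural maps
\[
[M,\bar V]^1\to\Hom(h^0M,h^1\bar V),\qquad [\bar V,\bar V']^0\to\Hom(h^0\bar V,h^0\bar V')
\]
are bijective.
\item $\Hom(V^b,V'^c)$ is odd if $b\neq c$, and even if $b=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Both sides of the first map are cohomological in $M$ and take sums to products. By the preceding remarks, the map is bijective for all shifts of $\IZ$. Now apply \ref{basic}(iii). The second statement follows by shifting and multiplying by $\zeta$.

(ii): By (i), multiplication by $\zeta$ is a bijection from $[\bar V,\bar V']^\ev$ to $[\bar V,\bar V']^\odd$. If $\varphi$ is an even map, the Leibniz rule shows that $d\varphi$ annihilates all even classes of $\bar V$. So $d\varphi=0$ by (i). It follows that $\Hom(V,V')^c$ is odd for $c\ne0$. As $\Hom(\bar V,\bar V')$ is cyclically even, \ref{evenness} gives the remaining claim.
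\end{proof}

We end this section with two results about generic objects. These are $2$-periodic, so we omit even shifts.

\begin{lemma} \label{splitting}
\begin{enumerate}
\item $\beta^{p-1}$ acts as zero on every generic $ku$-object.
\item Every lift of a finite sum $\IZ_\eta^m$ is a sum of objects $\eins_\eta^c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c\ne0$. The group $D=[\eins,\eins_\eta^c]^*$ is concentrated in odd degrees, and $d=r\partial$ maps onto the odd classes. By \eqref{les}, we get $D=\ker\beta+\beta D$. Hence $\beta D=\beta^2D$, and so $\beta D=0$.

(i): Since $\tilde J_p\otimes\eins_\eta=0$, a shift of $\eins_\eta$ is an extension of the $p-1$ objects $\eins^c_\eta$ with $c\neq0$. Thus $\beta^{p-1}$ annihilates the map $\eins\to\eins_\eta$. Now tensor with the given object.

(ii): Let $X$ be such a lift, with $m>0$. By \ref{evenness}, not all $X^c$ are odd. So, by \ref{parity}(ii), some map $\eins_\eta^c\to X$ has non-zero reduction. This reduction is split injective, and by induction the cone is a sum of objects $\eins_\eta^b$. The connecting map reduces to zero, so it is divisible by $\beta$. But $\beta$ annihilates $[\eins_\eta^b,\eins_\eta^c]^\odd$, by the first paragraph if $b\ne c$ and by \ref{standard}(ii) if $b=c$.
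\end{proof}

\begin{rem} \label{blocks}
Put $I_l=(J_l)_\eta$, so that $I_1=\IZ_\eta$ and $I_p=0$. For $1\le l<p$, the spaces $h^0I_l$ and $h^1I_l$ are one-dimensional over $\CK$. The first is spanned by the \emph{bottom class} coming from $I_1$, and the second is detected on the top layer. Indeed, if this holds for $l$, then by \ref{J} the complex $I_{l+1}$ is the cone of a generator of $h^1I_l$. The long exact sequence shows that either it holds for $l+1$, or $I_{l+1}=0$. The latter is impossible for $l+1<p$, because the next attaching map is non-zero.

The same description gives $I_l/I_1\cong I_{l-1}$ by induction. Consequently, for $l<l'<p$ there is a map $I_{l'}\to I_l$ that is zero on $h^0$ and bijective on $h^1$. Moreover, by \ref{standard}(i), the fibre of any non-zero map $I_l\to\Sigma\IZ_\eta$ is $I_{l+1}$, with bottom class coming from $\IZ_\eta$.
\end{rem}

For a generic complex $M$, let $\Phi_l\subset h^0M$ be the space of classes that extend over $I_l$. This gives a flag $h^0M=\Phi_1\supset\dots\supset\Phi_p=0$.

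\begin{lemma} \label{generic}
Choose a basis $(v_i)$ of $h^0M$ adapted to this flag, with $v_i\in\Phi_{l_i}\setminus\Phi_{l_i+1}$, and extend each $v_i$ to a map $\varphi_i:I_{l_i}\to M$. Then $\bigoplus_iI_{l_i}\to M$ is an isomorphism.
\end{lemma}
\begin{proof}
The map is bijective on $h^0$. Suppose that it has a non-zero kernel element on $h^1$, and let $l$ be the largest $l_i$ involved in it. Combining the $\varphi_i$ with the maps $I_l\to I_{l_i}$, we obtain a map $I_l\to M$ that vanishes on $h^1$. It sends the bottom class to a non-trivial combination of those $v_i$ with $l_i=l$. This map extends over $I_{l+1}$, contrary to the choice of basis. So the cone has $h^0=0$. It then has $h^1=0$ by \ref{ghost} applied to identity maps, and \ref{detect} completes the proof.
\end{proof}

\section{Existence of lifts}

\subsection{Reductions}
Fix a prime $p$. Let $\CY$ be the class of retracts of sums of modules $\IZ_{(p)}[G/C]$.

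\begin{rem} \label{Y}
If $Y\in\CY$ and $M$ is cyclically even, then $[Y,M]^\odd=0=[M,Y]^\odd$, by adjunction and \ref{basic}(iii). By \ref{parity}, all maps between $Y$ and $M$ therefore lift, for any choice of lifts of these objects. In particular, every $Y\in\CY$ has a lift, by \ref{representatives}(ii).
\end{rem}

The first case is a local form of Katsura's theorem.

\begin{prop}[cf.\ \cite{Ka1}] \label{cyclic}
If $G$ has a cyclic Sylow $p$-subgroup, then $(M_{(p)},u)$ is liftable for every module $M$ and every $u\in M^G$.
\end{prop}
\begin{proof}
We have $\hH^\odd(H;\IZ_{(p)})=0$ for all $H\subset G$. So there are no odd maps between retracts of $p$-localized permutation modules. As in \ref{Y}, these retracts and all maps between them lift.

Choose a permutation module $Y$ and a map $Y\to M$ that is onto on the fixed points of every subgroup. Its kernel $Y'$ is a lattice with $H^1(H;Y')=0$ for all $H$. Over a cyclic $p$-group, every such lattice is a summand of a permutation module \cite{Ka2}. By \ref{basic}(iv), $Y'_{(p)}$ is one of the retracts above. Hence $Y'_{(p)}\to Y_{(p)}$ lifts, and so does a preimage of $u$ in $Y^G$. Now take the cone.
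\end{proof}

\begin{lemma} \label{reduction}
Suppose that $E\cong C_p\times C_p$ is a Sylow subgroup of $G$, and put $H=N_G(E)$. Consider pairs $(M,u)$ with $M$ $p$-local and countable. If all cyclically even pairs over $H$ are liftable, then all pairs over $G$ are liftable.
\end{lemma}
\begin{proof}
By \ref{basic}(iii) and adjunction, there is a map $M\to\Sigma Y$, with $Y\in\CY$ countable, that is injective on $\hH^\odd(C;-)$ for all $C$. Its fibre $M'$ is cyclically even, and $u$ comes from $M'$ because $\hH^1(G;Y)=0$. As $M$ is the cone of $Y\to M'$, we may assume by \ref{Y} that $M$ is cyclically even.

Induction gives a lift of $\IZ_{(p)}[G/H]\otimes M$ together with the transfer of $u$. The augmentation maps this class to $[G:H]u$, a unit multiple of $u$. The fibre of the augmentation is $Y_0\otimes M$, where $Y_0$ restricts on $E$ to the permutation module on $(G/H)\setminus\{H\}$. This set has no $E$-fixed point. So $Y_0\otimes M$ belongs to $\CY$ over $E$, and therefore over $G$. Apply \ref{Y} again.
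\end{proof}

\subsection{The stable case}
For the rest of this section, $E$ is a normal Sylow subgroup of $G$, the group $G$ acts on $E$ with determinant one, and all objects are $p$-local. Then $\zeta$ extends to $G$, so the twists $X^c$ are defined over $G$. The sheaves $h^iM$ are $G/E$-equivariant. We call a $ku$-object standard, even or odd if its restriction to $E$ is. By \ref{basic}(iv), the last two properties imply the corresponding ones over $G$, and an invariant class that lifts over $E$ also lifts over $G$.

Let $U\subset\IP$ be the complement of the rational points, and let $U'$ be the spectrum of the semilocal ring at the rational points. Both are spectra of principal ideal domains. We write $X_U$ for the localization at $\delta$, and $X_{U'}$ for the localization at all forms prime to $\delta$. Replacing forms by their norms, we see that $X_U$, $X_{U'}$ and $X_\eta$ are defined over $G$. By \ref{detect} and \ref{parity}(iii),
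\begin{equation} \label{MV}
X\cong X_U\times_{X_\eta}X_{U'}.
\end{equation}

\begin{lemma} \label{equivariant}
Every equivariant sheaf that is injective as a sheaf has the form $h^0\bar V$ for a standard $ku$-object $V$ over $G$. The same holds with $h^1$ in place of $h^0$.
\end{lemma}
\begin{proof}
Realize the underlying sheaf by a standard object $V'$ over $E$. Then $\Ind_E^GV'$ is standard, and the given sheaf is an equivariant summand of $h^0\Ind_E^G\bar V'$. By \ref{standard}, the projection comes from an idempotent that lifts. Apply \ref{representatives}(ii). The last statement follows from $h^1\bar V\cong(h^0\bar V)(-1)$.
\end{proof}

\begin{theorem} \label{stable}
Every complex $M$ has a lift $X$. If $M$ is cyclically even, then $X$ can be chosen such that
\begin{enumerate}
\item $X_U$, $X_{U'}$ and $X_\eta$ are even;
\item all even endomorphisms of $M_\eta$ over $E$ lift to $X_\eta$.
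\end{enumerate}
\end{theorem}
\begin{proof}
Put $M_0=M$. Given $M_j$, embed $h^0M_j$ into an equivariant injective sheaf, and take the identity if $h^0M_j$ is already injective. By \ref{equivariant} and \ref{standard}(i), there are a standard object $V_j$ and a triangle
\[
\bar V_j\to M_{j+1}\to M_j\to\Sigma\bar V_j
\]
whose last map induces this embedding. Consider the exact sequence
\[
h^0\bar V_j\to h^0M_{j+1}\to h^0M_j\hookrightarrow h^1\bar V_j\to h^1M_{j+1}\to h^1M_j.
\]
It shows that $M_{j+1}\to M_j$ vanishes on $h^0$. Moreover, $h^0M_{j+1}$ is a quotient of $h^0\bar V_j$, and hence injective. For $j\geq1$, the embedding is therefore an isomorphism, and $h^1M_{j+1}\to h^1M_j$ is injective.

We claim that $\Sigma M_p\in\CY$. By \ref{ghost} applied to $M_p\to M_1$, the class $\delta$ annihilates $h^1M_p$. Now apply \ref{ghost}, with the parities exchanged, to $p-1$ copies of multiplication by $\delta$. It follows that $\delta^p$ annihilates $h^0M_p$. As this sheaf is injective, it is zero. A third application, to identity maps, shows that all stalks of $h^1M_p$ consist of transfers. So $h^1M_p$ is a sum of skyscraper sheaves $\IF_p$ at the rational points, each generated by the transfer of a class in $\hH^1(C;M_p)$. These classes define an $E$-map from a sum of modules $\IZ[E/C]$ to $\Sigma M_p$ that is bijective on $h^0$ and $h^1$. The claim follows from \ref{detect} and \ref{basic}(iv).

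Let $\bar F_j$ be the fibre of $M_j\to M$. Then $\bar F_0=0$, and there are triangles
\[
\bar V_j\to\bar F_{j+1}\to\bar F_j\to\Sigma\bar V_j.
\]
For $j=0,\dots,p-1$, we lift these to triangles $V_j^{j+1}\to F_{j+1}\to F_j\to\Sigma V_j^{j+1}$. This is possible because $F_j$ is an extension of the $V_i^{i+1}$ with $i<j$, so that $\Hom(F_j,V_j^{j+1})$ is odd by \ref{standard}(ii). Finally, $\Sigma\bar F_p$ is cyclically even. By \ref{Y}, the map $\Sigma\bar F_p\to\Sigma M_p$ lifts to a map $\Sigma F_p\to Y$. Its fibre $X$ is a lift of $M$.

(i): The map $h^{-1}M_{p-1}\to h^0\bar V_{p-1}$ is onto because $h^0M_p=0$. By \ref{ghost} applied to $M_{p-1}\to M$, all multiples of $\delta$ in $h^{-1}M_{p-1}$ come from $\bar F_{p-1}$. Since $h^0\bar V_{p-1}$ is divisible, $h^{-1}\bar F_{p-1}\to h^0\bar V_{p-1}$ is onto. Thus $h^0\bar V_{p-1}\to h^0\bar F_p$ is zero.

Now localize all objects at $U$, $U'$ or $\eta$. Tate cohomology then agrees with the sections of the sheaves $h^i$. The object $F_{p-1}$ is odd, since its layers have non-zero twists. So every even class of $F_p$ comes from $V_{p-1}$, and hence reduces to zero. By \ref{parity}(ii), $F_p$ is odd. It follows that every odd class of $X$ comes from an even class of $Y$. Its reduction is then a sum of transfers from the groups $\hH^\odd(C;M)=0$. By \ref{parity}(ii), $X$ is even.

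(ii): Localize at $\eta$ and restrict to $E$. Let $W_j$ be the fibre of $F_p\to F_j$. It lifts $\Sigma^{-1}M_j$, we have $X=\Sigma W_0$ and $W_p=0$, and there are triangles $W_{j+1}\to W_j\to V_j^{j+1}$. By \ref{standard}(ii), every odd map $V_j^{j+1}\to W_j$ factors through $W_{j+1}$. It reduces to zero, because $\bar V_j$ is now a sum of copies of $\IZ_\eta$ and $M_{j+1}\to M_j$ vanishes on $h^0$. So $\Hom(V_j^{j+1},W_j)$ is even.

We show by descending induction that every endomorphism $e$ of $\bar W_j$ lifts. Since $h^0M_j\to h^1\bar V_j$ is injective, \ref{standard}(i) gives a compatible endomorphism of $\bar V_j$, and hence one of $\bar W_{j+1}$. Lift the latter. By the evenness just proved, the resulting map $W_{j+1}\to W_j$ extends over $W_j$. The reduction of the extension differs from $e$ by a map coming from $[\bar V_j,\bar W_j]^0$, and this lifts as well.
\end{proof}

\subsection{The unital case}
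By \ref{stable}(i), a given class $u$ lifts locally on $\IP$. The local lifts need not agree, and we have to change the realization to make them do so.

\begin{theorem} \label{unital}
Let $M$ be countable and cyclically even. Then $(M,u)$ is liftable for every $u\in\hH^0(G;M)$.
\end{theorem}
\begin{proof}
\emph{Step 1: A quotient of $h^0M$.}
Consider the flag $(\Phi_l)$ of $M_\eta$. Let $k\le p$ be maximal such that the generic germ of $u$ lies in $\Phi_k$. Let $\CA_0\subset h^0M$ consist of the sections with generic germ in $\Phi_k$. The sheaves that admit no non-zero map to a line bundle are closed under sums, quotients and extensions. Let $\CA/\CA_0$ be the largest such subsheaf of $h^0M/\CA_0$, and put $\CQ=h^0M/\CA$. All these sheaves are equivariant.

Every non-zero subsheaf of $\CQ$ maps non-trivially to a line bundle. Hence $\CQ$ is torsion-free, and by induction on the rank, its subsheaves of finite rank are vector bundles. By countability, $\CQ$ is the union of a chain $0=\CQ_0\subset\CQ_1\subset\cdots$ whose quotients are line bundles. So $\CQ$ is free over $U$ and over $U'$. By Serre duality, all twists of $\CA/\CA_0$ have vanishing $H^1$. Extending splittings along the chain, we also get
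\begin{equation} \label{extvanish}
\Ext^1\big(\CQ,(\CA/\CA_0)(n)\big)=0\quad\text{for all }n\in\IZ.
\end{equation}

\emph{Step 2: A pushout description of $(M,u)$.}
By \ref{equivariant} and \ref{standard}, there is a map $V'\to V''$ of standard objects that induces $\CQ_\eta\to\CQ_\eta/\CQ$ on $h^1$. Let $V$ be its fibre. Then $\bar V$ is cyclically even and $h^1\bar V=\CQ$. By \ref{standard}(i), the map $h^0M\to\CQ\subset\CQ_\eta$ defines a map $M\to\Sigma\bar V'$ that vanishes in $\Sigma\bar V''$. Factor it through $M\to\Sigma\bar V$, and let $N$ be the fibre of the latter map. Then $N$ is cyclically even, and $h^0\bar V\to h^0N\to\CA\to0$ is exact.

Since $u$ defines a section of $\CA$, the composite $\IZ\to M\to\Sigma\bar V$ vanishes in $\Sigma\bar V'$. So it comes from an even class of $\bar V''$. Lift this class, and let $P$ be the fibre of $\eins\to V''\to\Sigma V$. We obtain a triangle $V\xrightarrow{i}P\to\eins$ and a diagram
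\begin{equation} \label{span}
\IZ\longleftarrow\bar P\xrightarrow{\ \varphi\ }N
\end{equation}
whose pushout is $(M,u)$. It suffices to lift this diagram, with $\eins$ lifting $\IZ$.

The sheaf $h^0\bar P$ is an extension of $\CO_\IP$ by $\CQ(1)$, and $\zeta:h^0\bar P\to h^3\bar P$ is an isomorphism. Since $P_\eta=\eins_\eta\oplus V'$, the differential $d$ vanishes on the even classes of $\bar P_\eta$. By torsion-freeness, the same holds for $\bar P_U$. So $P_U$ is even by \ref{evenness}. Lifting a basis shows that, over $E$, it is a sum of copies of $\eins_U$. The same holds for $U'$.

\emph{Step 3: A linear statement.}
We claim that every even map $\gamma:\bar P\to N_\eta$ has the form
\begin{equation} \label{linear}
\gamma=m+m'+e\varphi+\varphi\bar i e'
\end{equation}
with even maps $m:\bar P\to N_U$, $m':\bar P\to N_{U'}$, $e:N_\eta\to N_\eta$ and $e':\bar P\to\bar V_\eta$. By averaging, we may work over $E$. By Step 2, maps from $\bar P$ to these localized complexes are the same as maps on $h^0$.

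By Step 1, we have $\Ext^1(h^0\bar P,(\CA/\CA_0)(n))=0$ for all $n$. Hence the composite of $\gamma$ with the projection to $(\CA/\CA_0)_\eta$ is a sum of maps defined over $U$ and over $U'$. By freeness, these lift to $m$ and $m'$. After subtracting them, $\gamma$ takes values in the preimage of $\Phi_k$. If $k=p$, this preimage is the image of $h^0\bar V_\eta$, and we are done.

Otherwise, choose a basis of $h^0M_\eta$ that contains $u$ and is adapted both to $(\Phi_l)$ and to $\CA_\eta$. Decompose $M_\eta$ as in \ref{generic}. By \ref{blocks}, $N_\eta$ is obtained by keeping the summands whose basis vector lies in $\CA_\eta$, and replacing each other summand $I_l$ by $I_{l+1}$. In the latter case $l+1\le k$, because $\Phi_k\subset\CA_\eta$. So $\varphi$ maps a basis of $h^0\bar P_\eta$ to the bottom classes of distinct summands $I_l$ with $l\le k$, namely the new summands and that of $u$. Using the maps $I_l\to I_k$, an endomorphism $e$ can send these classes to arbitrary elements of the copy of $\Phi_k$ in the summands that were kept. After subtracting $e\varphi$, the map $\gamma$ takes values in the image of $h^0\bar V_\eta$. This proves \eqref{linear}.

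\emph{Step 4: Regluing.}
Let $X$ be a lift of $N$ as in \ref{stable}. By Step 2, the objects $\Hom(P,X_U)$, $\Hom(P,X_{U'})$ and $\Hom(P,V_\eta)$ are even. Together with \ref{stable}(ii), this shows that $m,m',e,e'$ in \eqref{linear} always lift. It also gives lifts $\psi:P_U\to X_U$ and $\psi':P_{U'}\to X_{U'}$ of $\varphi$.

In this step, a lift of a map includes a homotopy from its reduction to the given map. The fibre of reduction on $\Hom(P,X_\eta)$ is $\Hom(P,\Sigma^2X_\eta)$. So two lifts of $\varphi_\eta$ have a difference class in $[P,X_\eta]^2$, which vanishes exactly when they are homotopic as lifts.

Let $g:X_\eta\to X_\eta$ and $g':P_\eta\to P_\eta$ be lifts of the identity, the latter over $\eins_\eta$. Initially we take the identities. Let $\Delta$ be the difference of $g\psi_\eta$ and $\psi'_\eta g'$. Suppose that $\Delta=\beta^n\tilde\gamma$, and write the reduction of $\tilde\gamma$ as in \eqref{linear}. Change $\psi,\psi',g,g'$ by $\beta^n$ times lifts of $m,m',e,\bar ie'$, with suitable signs. The change of $g'$ factors through $i$, so $g'$ remains a map over $\eins_\eta$. The new difference is divisible by $\beta^{n+1}$. By \ref{splitting}(i), it is zero after finitely many steps.

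Finally, form the pullbacks \eqref{MV} for $X$ and $P$, with the maps from $X_U$ and $P_U$ composed with $g$ and $g'$. They fit into a diagram $\eins\leftarrow P'\to X'$ that reduces to \eqref{span}. Its pushout is the desired lift.
\end{proof}

\section{Obstructions to lifting}

\noindent
We call a finite group \emph{obstructed} if some countable lattice over it has no lift. By \ref{representatives}(i), it suffices to find a complex with countable homology that has no lift.

\subsection{Incompatible twists}

\begin{prop} \label{gluing}
Let $E\cong C_p\times C_p$ be a subgroup of $G$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the restriction $H^\odd(G;\IZ)\to H^\odd(E;\IZ)$ is zero, or
\item some $h\in N_G(E)$ acts on $E$ with determinant different from one.
\end{enumerate}
Then $G$ is obstructed.
\end{prop}
\begin{proof}
In case (b), infinitely many closed points of $\IP$ are fixed by $h$. Indeed, the equation $\mathrm{Frob}^n(v)=hv$ has $p^n+1$ distinct solutions in $\IP(\bar\IF_p)$. In both cases, $S$ is finite over the subring generated by the Chern classes of the regular representation of $G$. We can therefore find non-rational closed points $\Fp_1,\Fp_2$, fixed by $h$ in case (b), and homogeneous polynomials $f_1,f_2$ in these Chern classes, such that $f_i$ vanishes at $\Fp_i$ but not at $\Fp_{3-i}$.

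Put $A_0=\IZ[f_1^{-1},f_2^{-1}]$ and $A=\IZ[G/E]\otimes A_0$. Let $B_i$ be the cone of $\IZ[f_{3-i}^{-1}]\to A_0$. The class $\xi=\zeta\delta^{p-2}$ has odd degree $n$ and is invariant under all automorphisms of $E$. The augmentation $\IZ[G/E]\to\IZ$ and the adjoint $\IZ[G/E]\to\Sigma^n\IZ$ of $\xi$ induce maps
\[
\varphi:A\to B_1,\qquad\psi:A\to\Sigma^nB_2.
\]
Let $M$ be the fibre of $(\varphi,\psi)$, and suppose that $X$ lifts $M$. Then $\tilde A=X[f_1^{-1},f_2^{-1}]$ lifts $A$. The cones of $X[f_{3-i}^{-1}]\to\tilde A$ provide lifts $\tilde B_i$ of $B_i$, together with lifts of $\varphi$ and $\psi$.

Restrict to $E$, and put $W_i=(\tilde B_i)_{\Fp_i}$. This is a lift of $\IZ_\eta/\IZ_{\Fp_i}$. We claim that it is even. On the even classes $S_\eta/S_{\Fp_i}$, the differential is $S$-linear. So $d=\zeta t$ for an element $t$ of the completed local ring at $\Fp_i$.

In case (a), the ring $H^*(G;\IZ)[f_{3-i}^{-1}]$ is noetherian, so its $f_i$-power torsion is annihilated by some $f_i^k$. Hence $f_i^k\hH^\odd(G;B_i)$ comes from $A_0$, and restricts to zero on $E$. Apply this to the differential of the class $f_i^{-m}\in\hH^\ev(G;B_i)$. We get $tf_i^{k-m}=0$ in $S_\eta/S_{\Fp_i}$ for all $m$, so $t=0$. In case (b), $d$ commutes with $h$, which multiplies $\zeta$ by a scalar different from one. So the residue of $t$ cannot lie in $\IF_p^\times$.

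In both cases, $t+c$ is a unit for every $c\ne0$, and so $W_i^c$ is odd. As $\Fp_i$ is not rational, $\bar W_i$ vanishes on every $C$. The claim follows from \ref{evenness}. In particular, $d$ vanishes on the even classes of $\bar W_i$.

Now $A_{\Fp_i}=A_\eta$ is a sum of copies of $\IZ_\eta$ indexed by $N_G(E)/E$. Let $\varepsilon$ denote the sum of the coordinates. Then $\varphi$ is given by $\varepsilon$ and, by invariance of $\xi$, the map $\psi$ is given by $\xi\varepsilon$. By \ref{splitting}(ii), $\tilde A_\eta$ has a summand $\eins_\eta^c$ whose generator $a$ satisfies $\varepsilon(a)\ne0$. Since $\varphi$ commutes with $d$, we have $c\zeta s\varepsilon(a)=0$ in $\zeta S_\eta/\zeta S_{\Fp_1}$ for all $s\in S_\eta$. Thus $c=0$, and all classes $sa$ lift. But then all the odd classes $\xi s\varepsilon(a)$ lift to $W_2$. Some of them are non-zero, which contradicts the evenness of $W_2$.
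\end{proof}

\begin{cor} \label{abelian}
If $G$ contains $C_{p^2}\times C_p$, then $G$ is obstructed.
\end{cor}
\begin{proof}
By the K\"unneth formula, the odd cohomology of $C_{p^2}\times C_p$ is a sum of groups $\operatorname{Tor}(\IZ/p^2,\IZ/p)$. Restriction to $C_p\times C_p$ is induced by the surjection $\IZ/p^2\to\IZ/p$, which vanishes on the $p$-torsion. So \ref{gluing}(a) applies.
\end{proof}

\subsection{Lifting Tate cohomology to characteristic zero}
Let $\omega$ be a primitive $p$th root of unity, and put $\CO=\IZ_p[\omega]$ and $\varpi=\omega-1$. The polynomial
\[
\Psi(T)=\varpi^{-p}\big((1+\varpi T)^p-1\big)\in\CO[T]
\]
is congruent to $T^p-T$ modulo $\varpi$. We say that a finite-dimensional representation over $\IF_p$ \emph{lifts to $\CO$} if it has the form $L/\varpi L$ for a representation on a free $\CO$-module $L$ of finite rank.

\begin{lemma} \label{lattice}
Suppose that $G$ is not obstructed. Let $C$ be central in a subgroup $R\subset G$. Let $D$ be a complex over $R$ with countable homology, such that $\hH^\odd(C;D)=0$ and $N=\hH^0(C;D)$ is finite. Then the restriction of $\Ind_{R/C}^{N_G(C)/C}N$ to $C_G(C)/C$ lifts to $\CO$.
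\end{lemma}
\begin{proof}
Let $f$ be the top Chern class of the representation of $R$ induced from a faithful character of $C$. It is invertible in the Tate cohomology of $C$, and vanishes on all other subgroups of order $p$. Put $M=\Ind_R^G(D[f^{-1}])$. By Mackey's formula, $\hH^\odd(C;M)=0$, and $\hH^0(C;M)$ is the induced module in the statement.

Let $X$ lift $M$, and put $L=\pi_0X^{tC}$. We have
\[
\pi_*ku^{tC}=\IZ[\beta]((x))\big/\big(\beta^{-1}((1+\beta x)^p-1)\big)=\CO[x^{\pm1}],\qquad\beta x=\varpi;
\]
see \cite{GM}. Thus $C_G(C)/C$ acts $\CO$-linearly on $L$. As $X$ is even over $C$, \eqref{les} shows that $L$ is torsion-free with $L/\varpi L=\hH^0(C;M)$. The submodule $\bigcap_n\varpi^nL$ is then divisible, and hence zero by \eqref{complete}. So $L$ is free of finite rank.
\end{proof}

\begin{defi}
Let $\IF=\IF_{p^2}$ and $Q\cong C_p\times C_p$. An $\IF Q$-module is \emph{irrational} if it has the form $\IF[T]/(T^p)$, where $q\in Q$ acts as multiplication by a polynomial $1+a(q)T+\cdots$, and $a:Q\to\IF$ is injective.
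\end{defi}

Such a module is free over each subgroup of order $p$. The property is preserved by automorphisms of $Q$ and of $\IF$.

\begin{lemma} \label{irrational}
Let $N$ be a finite-dimensional $\IF_pQ$-module. Suppose that $N\otimes\IF$ is the sum of a free module and a positive number of irrational modules. Then $N$ does not lift to $\CO$.
\end{lemma}
\begin{proof}
Let $g,h$ generate $Q$, and put $s=g-1$. On an irrational module, $h-1$ acts as a polynomial $\phi(s)=\lambda s+\cdots$, whose \emph{slope} $\lambda=a(h)/a(g)$ is not in $\IF_p$. The module is induced from the trivial module of the subalgebra $\IF[t]/(t^p)$, where $t=h-1-\phi(s)$. This subalgebra acts freely on every irrational module of another slope. So $\Ext^1$ vanishes between different slopes.

Suppose that $L$ is a lift, and extend scalars to the unramified quadratic extension $\CO'$ of $\CO$. Split the reduction into the part of one slope $\lambda$ that occurs and the rest. If the action is block diagonal modulo $\varpi^n$, then its off-diagonal terms modulo $\varpi^{n+1}$ are $1$-cocycles, and can be removed by conjugation. So the splitting lifts, and we may assume that only the slope $\lambda$ part is present.

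Then $L$ is free over $\CO'[\langle g\rangle]$. We can write $h=1+\tilde\lambda s+s^2A+\varpi B$, where $\tilde\lambda\in\CO'$ lifts $\lambda$ and $A,B$ are matrices over this ring. Let $\bar B$ be the reduction of $B$ modulo $(\varpi,s)$. Evaluating the equation $h^p=1$ at $g=1$ and at $g=\omega$, and using $\Psi$, we obtain
\[
\bar B^p=\bar B,\qquad(\bar B+\lambda)^p=\bar B+\lambda.
\]
Hence $\lambda^p=\lambda$, a contradiction.
\end{proof}

\begin{prop} \label{three}
If $G$ contains $Q_8$, or $C_p^3$, or the non-abelian group of order $p^3$ and odd exponent $p$, then $G$ is obstructed.
\end{prop}
\begin{proof}
Let $R$ be this subgroup, let $C\subset R$ be central, and put $Q=R/C$. It suffices to find $D$ as in \ref{lattice} such that $N$ is the underlying $\IF_pQ$-module of an irrational module. Indeed, by Mackey's formula, the induced module then restricts on $Q$ to a sum of twists of $N$ and a free module. This is incompatible with \ref{irrational}.

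For $R=Q_8$, let $\Lambda$ be the ring of Hurwitz quaternions, with $R$ acting by left multiplication, and put $D=\Sigma^{-1}\Lambda$. Then $\hH^\odd(C;D)=0$ and $N=\Lambda/2\Lambda$. Right multiplication by a unit of order three makes $N$ a two-dimensional vector space over $\IF_4$. Each of $i,j,k$ acts non-trivially, so $N$ is irrational.

In the other two cases, the Lyndon--Hochschild--Serre spectral sequence gives a surjection
\[
H^3(R;\IZ)\to H^1(Q;H^2(C;\IZ))=\Hom(Q,\IF_p).
\]
For $C_p^3$, this is the K\"unneth formula. For the non-abelian group, no character is faithful on $C$, so $H^3(Q;\IZ)$ is hit by a differential. The map is therefore injective, and $H^3(R;\IZ)$ has order $p^2$ by \cite{Le}.

Let $\Lambda$ be a commutative ring that is free of rank two over $\IZ_{(p)}$, with $\Lambda/p=\IF$. Choose $\xi\in H^3(R;\Lambda)$ whose image $a\in\Hom(Q,\IF)$ is injective, and let $D_1$ be the fibre of $\xi:\Lambda\to\Sigma^3\Lambda$. Over $C$, it splits as $\Lambda\oplus\Sigma^2\Lambda$. The $Q$-module $\hH^0(C;D_1)=\IF^2$ is the extension of two trivial modules with class $a$. Since $(p-1)!$ is invertible, we can form the summand $D=\operatorname{Sym}_\Lambda^{p-1}D_1$ of the tensor power. It has no odd Tate cohomology over $C$, and $N=\operatorname{Sym}^{p-1}(\IF^2)$. On this module, $q$ acts as the truncated exponential of $a(q)T$ for a regular nilpotent operator $T$. So $N$ is irrational.
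\end{proof}

\begin{prop} \label{modular}
Let $p$ be odd. If $G$ has the Sylow subgroup
\[
P=\langle g,h\mid g^{p^2}=h^p=1,\ hgh^{-1}=g^{1+p}\rangle,
\]
then $G$ is obstructed.
\end{prop}
\begin{proof}
Put $C=\langle g^p\rangle$ and $Q=P/C$. Let $\epsilon$ be a primitive root of unity of order $p^2$. Let $P$ act on $\Lambda=(1-\epsilon)\IZ[\epsilon]$, with $g$ multiplying by $\epsilon$ and $h$ acting as the Galois automorphism $\epsilon\mapsto\epsilon^{1+p}$. Then $D=\Sigma^{-1}\Lambda$ satisfies the assumptions of \ref{lattice}, and $N=\Lambda/(1-\epsilon^p)\Lambda$. From
\[
h(1-\epsilon)=(1-\epsilon)\big(1+\epsilon(1+\epsilon+\dots+\epsilon^{p-1})\big)
\]
we see that $N=\IF_p[g]/(g^p-1)$, with $h$ acting as $1+\nu$ for $\nu=1+g+\dots+g^{p-1}$.

An automorphism of $P$ acts on $Q$ by $g\mapsto g^ah^b$ and $h\mapsto h^e$. Taking $p$th powers shows that it acts on $C$ by $a$, and taking commutators then gives $e=1$. We draw two conclusions. First, every twist of $N$ by such an automorphism is isomorphic to $N$, because $(g^ah^b-1)^{p-1}=\nu$ on $N$. Second, the normalizer of $Q$ in $Z=C_G(C)/C$ acts unipotently on $Q$. As $Q$ is an abelian Sylow subgroup of $Z$, this action is trivial. By Burnside's theorem, $Z$ has a normal $p$-complement $Z_0$.

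Suppose that $G$ is not obstructed, and take the $Z_0$-invariants of the lift given by \ref{lattice}. The Frattini argument gives $N_G(C)=C_G(C)N_G(P)$, so the reduction is a sum of twists of $N$. Thus some $N^m$ with $m>0$ lifts to $\CO$. The lift is free over $\CO[g]/(g^p-1)$, and $h=1+\nu+\varpi B$ for a matrix $B$ over this ring. Let $B_a$ be its value at $g=\omega^a$. For $a\ne0$, we have $\Psi(B_a)=0$. Hence $\Psi(B)$ is a multiple of $\nu$, and $\Psi(B_0)\equiv0$ modulo $p$. On the other hand, $\Psi(B_0+p/\varpi)=0$. Since $\Psi'\equiv-1$ modulo $\varpi$ and $(p/\varpi)^2\in p\CO$, this gives $\Psi(B_0)\equiv p/\varpi$ modulo $p$, a contradiction.
\end{proof}

\subsection{The dihedral group}

\begin{prop}[cf.\ \cite{Ca,Tr} for the method] \label{dihedral}
If $G$ contains the dihedral group $D_8$ of order eight, then $G$ is obstructed.
\end{prop}
\begin{proof}
Recall that $H^*(D_8;\IF_2)=\IF_2[u,v,w]/(uv)$, where $u,v$ have degree one, $w$ has degree two, and $Sq^1w=(u+v)w$. The group $H^3(D_8;\IZ)$ has order two, and its generator reduces to $(u+v)w$.

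Let $\IZ_u$ be the sign module given by $u$, and let $\xi\in H^3(D_8;\IZ_u)$ be the Bockstein of $u^2+w$. Modulo $2$, it equals $(Sq^1+u)(u^2+w)=u^3+vw$. We lift $\IZ_u$ to $ku\wedge S^{1-\sigma}$, where $\sigma$ is the real sign representation. Then $d$ is the integral operation $Sq^3$ on the Thom space of $\sigma$. Modulo $2$, the Cartan formula gives
\[
d\xi=\xi^2+uSq^2\xi=v^2w^2.
\]
This is neither zero nor $(u+v)w\xi=u^4w+v^2w^2$. Hence $d\xi\notin\xi H^3(D_8;\IZ)$.

Form the triangle $\Sigma^{-3}\IZ\xrightarrow{\xi}\IZ_u\xrightarrow{i}M$, and suppose that $\Ind_{D_8}^GM$ has a lift. Its restriction to $D_8$ contains $M$ as a summand. Apply the Leibniz rule to $i\xi=0$ in this restriction, and project to $M$. We find $i\circ d\xi=j\circ\xi$ for some $j\in[\IZ_u,M]^3$. The generator of $H^1(D_8;\IZ_u)=\IZ/2$ reduces to $u$, and $u\xi\ne0$. So the long exact sequence gives $j=iy$ for some $y\in H^3(D_8;\IZ)$. Then $i\circ d\xi=\pm i\xi y=0$. This means that $d\xi\in\xi H^3(D_8;\IZ)$, a contradiction.
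\end{proof}

\section{The main theorem and applications}

\begin{theorem} \label{main}
For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item For every stable UCT Kirchberg algebra $A$, every action of $G$ on $K_*(A)$ is induced by an action on $A$.
\item For every unital UCT Kirchberg algebra $A$, every action of $G$ on the triple $(K_0(A),[1_A],K_1(A))$ is induced by an action on $A$.
\item For every prime $p$, a Sylow $p$-subgroup $P$ is either cyclic, or $P\cong C_p\times C_p$ and $N_G(P)$ acts on $P$ through $\mathrm{SL}_2(\IF_p)$.
\end{enumerate}
In this case, the actions can be chosen to be outer.
\end{theorem}
\begin{proof}
Assume (iii). Let $M$ be a countable module and $u\in M^G$. By \ref{cyclic}, \ref{reduction} and \ref{unital}, the pair $(M_{(p)},u)$ is liftable for every $p$. By \ref{basic}(iv), so is $(M,u)$. Now \ref{realization}(ii) gives (i) and (ii) with outer actions.

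Assume that (iii) fails at $p$. We show that $G$ is obstructed. If $|P|=p^2$, this is \ref{gluing}(b). So let $P$ be non-cyclic of order at least $p^3$.

If $p=2$, then $P$ either is generalized quaternion or contains $C_2\times C_2$. In both cases, it has a non-cyclic subgroup of order eight. This subgroup is $C_4\times C_2$, $C_2^3$, $Q_8$ or $D_8$, and \ref{abelian}, \ref{three} or \ref{dihedral} applies. If $p$ is odd and $|P|=p^3$, the four possibilities are covered by \ref{abelian}, \ref{three} and \ref{modular}. If $p$ is odd and $|P|\ge p^4$, then $P$ has a normal subgroup $C_p\times C_p$, whose centralizer has index at most $p$. So $P$ contains $C_{p^2}\times C_p$ or $C_p^3$, and \ref{abelian} or \ref{three} applies.

Let $M$ be a countable lattice with no lift. By \ref{realization}(i), the Kirchberg algebras with invariants $(M,0)$ and $(M,0,0)$ violate (i) and (ii).
\end{proof}

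\begin{rem}
If $P\cong C_p\times C_p$, the stable element theorem identifies $H^3(G;\IZ)_{(p)}$ with the $N_G(P)$-invariants of $H^3(P;\IZ)$. The determinant condition therefore says that $p$ divides the order of the Schur multiplier of $G$. In other words, the twists used in the proof of \ref{stable} exist over $G$.
\end{rem}

\begin{cor}
A finite nilpotent group satisfies the conditions of \ref{main} if and only if each Sylow $p$-subgroup is cyclic or isomorphic to $C_p\times C_p$. A non-abelian finite simple group satisfies them if and only if it is $\mathrm{PSL}_2(q)$ for a prime $q\ge5$ with $q\equiv\pm3\pmod8$.
\end{cor}
\begin{proof}
The first statement is immediate. A non-abelian simple group has a non-cyclic Sylow $2$-subgroup. If this subgroup has order four, then the group is $\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod 8$, by \cite{GW}. Here $q=p^n$ with $n$ odd. The Sylow $p$-subgroup is $C_p^n$, and the other Sylow subgroups of odd order are cyclic. So \ref{main}(iii) holds exactly when $n=1$.
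\end{proof}

The obstructions do not depend on pure infiniteness, so the same restriction on $G$ applies on the stably finite side.

\begin{cor}
If $G$ does not satisfy \ref{main}(iii), then there are a simple, unital AF algebra $A$ with a unique trace and an action of $G$ on its scaled dimension group that is not induced by any action on $A$.
\end{cor}
\begin{proof}
Let $M$ be a countable lattice with no lift. Give $\IQ\oplus M$ the strict order from the first coordinate and the order unit $(1,0)$. This is a simple dimension group with a unique state, and $G$ acts on it through $M$. Since $\IQ$ has no Tate cohomology, $\IQ\oplus M$ has no lift. Apply \ref{realization}(i) to the corresponding AF algebra.
\end{proof}

\end{document}
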